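\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}

\title[Conditional nonlinear expectations without compactness]{Conditional nonlinear expectations\\ without compactness}
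\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a conditional sublinear expectation on the bounded upper semianalytic functions on a Polish space $\Omega$. A theorem of Bartl describes when it is represented by sets of probabilities which are convex, weakly compact, and have an analytic graph. Here compactness is removed. A representation with closed convex values exists if and only if the functional is continuous from below, and continuous from above along coercive sequences; the graph is then automatically analytic. A representation by an arbitrary analytic graph exists if and only if the functional has an extension to $\Omega\times\N^\N$ with these two properties, and no sequential condition on $\Omega$ itself can replace this criterion. For every functional which is upper semianalytic in parameters, the graph of all dominated probabilities is shown to be universally measurable. An example with $\sigma$-compact convex values shows that no analytic representation need exist. All results are proved for convex functionals. As an application, the tower property is characterized without compactness or Borel measurability assumptions.
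\end{abstract}

\maketitle

\section{Introduction}

Choquet's theory of capacities \cite{choquet} identifies the upper expectations of weakly compact sets of probabilities by two monotone convergence properties. A conditional version was found by Bartl \cite{bartl}. To state it, fix a Polish space $\Omega$, its Borel $\sigma$-field $\F$, and a countably generated $\sigma$-field $\G\subset\F$ with atoms $[\omega]_\G$. The symbols $\cL(\F)$ and $\cL(\G)$ stand for the bounded functions that are upper semianalytic with respect to $\F$ and $\G$, and $\fP(\Omega)$ for the Borel probabilities with the weak topology. A \emph{conditional sublinear expectation} is an increasing sublinear map $\E(\cdot|\G)\colon\cL(\F)\to\cL(\G)$ which is the identity on $\cL(\G)$. A set-valued mapping $\cP_\G$ \emph{represents} it if
\[
\E(X|\G)(\omega)=\sup_{P\in\cP_\G(\omega)}E_P[X]\qquad\text{for all }\omega\in\Omega,\ X\in\cL(\F).
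\]
This forces $P([\omega]_\G)=1$ for $P\in\cP_\G(\omega)$. Analyticity and universal measurability of graphs always refer to $\G\otimes\B(\fP(\Omega))$.

\begin{theorem*}[{Bartl \cite[Theorem 1.1]{bartl}}]
A conditional sublinear expectation is represented by a mapping with analytic graph and compact convex values if and only if
\begin{itemize}
\item[(A)] $\E(X_n|\G)\downarrow\E(X|\G)$ whenever $C_b(\Omega)\ni X_n\downarrow X\in\cL(\F)$,
\item[(B)] $\E(X_n|\G)\uparrow\E(X|\G)$ whenever $\cL(\F)\ni X_n\uparrow X\in\cL(\F)$.
\end{itemize}
\end{theorem*}

The constructions used in stochastic control and robust finance \cite{bs,bn,nvh} require an analytic graph, but not compactness. Condition (A) already fails for total variation neighborhoods on the real line, and for the set of all one-step martingale laws. The aim of this article is to determine what becomes of the theorem when compactness is dropped.

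Call a decreasing sequence $X_n\in C_b(\Omega)$ \emph{coercive} if every sequence $\omega_n\in\Omega$ with $\inf_nX_n(\omega_n)>-\infty$ has a convergent subsequence. The functions $X_n$ need not have a common lower bound. The following condition is a weakening of (A):
\begin{itemize}
\item[(C)] $\inf_n\E(X_n|\G)\leq\E(X|\G)$ whenever $(X_n)$ is coercive and $\inf_nX_n\leq X\in\cL(\F)$.
\end{itemize}

\begin{theorem}\label{thm:closed.sub}
A conditional sublinear expectation is represented by a mapping with analytic graph and closed convex values if and only if it satisfies {\rm(B)} and {\rm(C)}. This mapping is unique.
\end{theorem}

Beyond closed values the answer has to take another form: no condition tested on countably many functions at a time can characterize the functionals with an analytic representation (Example \ref{ex:category}). It suffices, however, to add one coordinate. Put $\hat\Omega:=\Omega\times\N^\N$ and $\hat\G:=\{A\times\N^\N:A\in\G\}$, and regard functions on $\Omega$ as functions on $\hat\Omega$. Further let
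\[
\cP_\G^{\max}(\omega):=\{P\in\fP(\Omega):E_P[X]\leq\E(X|\G)(\omega)\text{ for all }X\in\cL(\F)\}.
\]

\begin{theorem}\label{thm:analytic.sub}
A conditional sublinear expectation is represented by a mapping with analytic graph if and only if it extends to a conditional sublinear expectation $\hat\E(\cdot|\hat\G)$ on $\hat\Omega$ which satisfies {\rm(B)} and {\rm(C)}. In this case $\cP_\G^{\max}$ has an analytic graph.
\end{theorem}

An essential feature of Bartl's theorem, and of Theorem \ref{thm:closed.sub}, is that measurability of the graph is deduced from measurability of the functional. Does this persist with no assumption on the values? For trivial $\G$ the requirement $\E(X|\G)\in\cL(\G)$ says nothing, so parameters must be allowed:
\begin{itemize}
\item[(M)] for every Polish space $Z$ and every bounded Borel $X\colon Z\times\Omega\to\R$, the function $(z,\omega)\mapsto\E(X(z,\cdot)|\G)(\omega)$ is upper semianalytic.
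\end{itemize}
This condition is necessary for an analytic representation. One might expect it to be sufficient whenever some representation exists. That is false, but a weaker conclusion always holds.

\begin{theorem}\label{thm:general.sub}
If a conditional sublinear expectation satisfies {\rm(M)}, then the graph of $\cP_\G^{\max}$ is universally measurable. In particular, if it has any representation, it has one with convex values and universally measurable graph.

On the other hand, there is a conditional sublinear expectation on a compact metric space which satisfies {\rm(M)} and is represented by a mapping with $\sigma$-compact convex values, but by no mapping with analytic graph.
\end{theorem}

The first assertion does not follow by counting quantifiers. That only exhibits the complement of the graph as the projection of a coanalytic set, and the measurability of all such projections cannot be proved in ZFC. The proof rests instead on a selection theorem for hereditary coanalytic families of functions (Lemma \ref{lem:selection}). The same lemma has the following application. For a sublinear expectation $\E(\cdot)$ define $\cP^{\max}$ as above with trivial $\G$. Let $\cP\otimes\cP_\G$ consist of the measures $Q\otimes R:=\int R(\omega)\,Q(d\omega)$, where $Q\in\cP$ and $R$ is a $\G$-measurable kernel with $R(\cdot)\in\cP_\G(\cdot)$ $Q$-almost surely.

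\begin{theorem}\label{thm:tower.sub}
Let $\E(\cdot)$ be the upper expectation of a nonempty set of probabilities, and let $\E(\cdot|\G)$ be represented by a mapping with analytic graph. Then $\E(\cdot)=\E(\E(\cdot|\G))$ if and only if $\cP^{\max}=\cP^{\max}\otimes\cP_\G^{\max}$.
\end{theorem}

In \cite[Theorem 1.2]{bartl} this is obtained when all sets are compact, $\E(X|\G)$ is $\G$-measurable for continuous $X$, and $\G$ is generated by a continuous map.

\vspace{0.5em}

On $C_b(\Omega)$ and without conditioning, Delbaen \cite{delbaen} proved that continuity from below alone yields a dual representation. Nendel \cite{nendel} extended this to a semicontinuity theorem for monotone functionals. For measurable functions continuity from below is not enough \cite[Example 3.6]{dkn}. Lemma \ref{lem:upper} below combines Delbaen's penalization of the remainder of a compactification with the classical proof of Choquet's capacitability theorem. In gambling theory, mappings with analytic graph are known as analytic gambling houses. The fact that their saturation is analytic, which is the last sentence of Theorem \ref{thm:analytic.sub}, goes back to work of Dellacherie and Mokobodzki; see \cite{dellacherie}, \cite[Chapter XI]{dm}, and \cite{ms}. Its convex version is derived here from Lemma \ref{lem:upper}, with a convex combination argument borrowed from that theory. For the relation of the tower property to pasting and to additive penalties, see \cite{bionnadal} in the dominated case, \cite{ekt,nvh} for sufficiency without domination, and \cite{ns} for a converse under volatility uncertainty.

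\vspace{0.5em}

Section \ref{sec:main} proves the convex versions of the positive results. The examples are in Section \ref{sec:examples}. Appendix \ref{sec:app} lists the standard facts (F1)--(F4) that are used along the way.

\section{Main results}\label{sec:main}

Throughout, $\N=\{1,2,\dots\}$ and $\bO$ is a metric compactification of $\Omega$. Functions on $\bO$ are restricted to $\Omega$ without change of notation, and $\fP(\Omega)$ is viewed as a subset of $\fP(\bO)$. Fix a countable dense set $D\subset C(\bO)$ and a Borel map $\phi\colon\Omega\to\{0,1\}^\N$ with $\G=\sigma(\phi)$. The kernel $P_\G$ is a $\G$-measurable regular conditional probability of $P$. For $w\in\N^\N$ the initial segment of length $k$ is $w|k$. For a finite sequence $t$, its length is $|t|$ and its extension by $n\in\N$ is $tn$.

\begin{definition}
A \emph{conditional nonlinear expectation} is an increasing convex map $\E(\cdot|\G)\colon\cL(\F)\to\cL(\G)$ which is the identity on $\cL(\G)$. Write $\E_\omega(X):=\E(X|\G)(\omega)$. A \emph{penalty} for it is a function $\gamma\colon\Omega\times\fP(\Omega)\to[0,+\infty]$ such that
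\begin{equation}\label{eq:rep}
\E_\omega(X)=\sup_{P\in\fP(\Omega)}\big(E_P[X]-\gamma(\omega,P)\big)\qquad\text{for all }\omega\in\Omega,\ X\in\cL(\F).
\end{equation}
Its \emph{conjugate} is $\alpha_\G(\omega,P):=\sup_{X\in\cL(\F)}(E_P[X]-\E_\omega(X))$. For trivial $\G$ the word ``conditional'' and the variable $\omega$ are omitted.
\end{definition}

Every penalty dominates $\alpha_\G$, and if a penalty exists, then $\alpha_\G$ is one. In the sublinear case, scaling shows that $\alpha_\G$ equals $0$ on the graph of $\cP_\G^{\max}$ and $+\infty$ elsewhere. Lower semianalyticity of penalties refers to $\G\otimes\B(\fP(\Omega))$.

For $X\in\cL(\F)$, $Y\in\cL(\G)$, and $r\in(0,1)$, convexity gives $\E(X+Y|\G)\leq r\E(X/r|\G)+Y$. The function $r\mapsto\E_\omega(rX)$ is convex and hence continuous on $(0,\infty)$. Therefore
\begin{equation}\label{eq:cash}
\E(X+Y|\G)\leq\E(X|\G)+Y.
\end{equation}
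It follows that $\E_\omega(X+c)=\E_\omega(X)+c$ for constants $c$, and that $\E_\omega(X)$ depends only on the restriction of $X$ to $[\omega]_\G$. Testing with multiples of $1_{\Omega\setminus[\omega]_\G}$ shows that $\alpha_\G(\omega,P)<\infty$ implies $P([\omega]_\G)=1$. Finally, each $X\in\cL(\F)$ has a bounded Borel minorant with the same $P$-integral, so that
\begin{equation}\label{eq:alpham}
\alpha^m_\G(\omega,P):=\sup_{X\text{ Borel},\ 0\leq X\leq m}\big(E_P[X]-\E_\omega(X)\big)\ \uparrow\ \alpha_\G(\omega,P)\quad\text{as }m\to\infty.
\end{equation}

\subsection{Continuity and representation}

\begin{theorem}\label{thm:closed}
For a conditional nonlinear expectation the following are equivalent.
\begin{itemize}
\item[(i)] Conditions {\rm(B)} and {\rm(C)} hold.
\item[(ii)] There is a penalty which is lower semicontinuous in $P$.
\item[(iii)] The conjugate $\alpha_\G$ is a lower semianalytic penalty, and it is convex and lower semicontinuous in $P$.
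\end{itemize}
In this case $\alpha_\G$ is the only penalty that is convex and lower semicontinuous in $P$, and
\begin{equation}\label{eq:alphaD}
\alpha_\G(\omega,P)=\sup_{X\in C_b(\Omega)}\big(E_P[X]-\E_\omega(X)\big)=\sup_{g\in D}\big(E_P[g]-\E_\omega(g)\big).
\end{equation}
\end{theorem}

\begin{remark}
Condition (A) implies (C): apply it to $X_n\vee(-\|X\|_\infty)$. If $\Omega$ is compact, every decreasing sequence is coercive and the two conditions coincide.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:closed} is valid for an arbitrary $\sigma$-field $\G\subset\F$, and (B) and (C) then force $\G$ to be countably generated. Indeed, the functions $\E(g|\G)$, $g\in D$, are $\G_0$-upper semianalytic for some countably generated $\G_0\subset\G$. By \eqref{eq:rep} and \eqref{eq:alphaD}, the functional $\E_\omega$ depends only on $[\omega]_{\G_0}$. For $A\in\G$, the function $1_A=\E(1_A|\G)$ is thus constant on the atoms of $\G_0$, and $A\in\G_0$ by (F3).
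\end{remark}

One half of the representation needs only (B). For a nonlinear expectation $\E(\cdot)$ put
\[
\bar\alpha(P):=\sup_{g\in C(\bO)}\big(E_P[g]-\E(g)\big)=\sup_{g\in D}\big(E_P[g]-\E(g)\big),\qquad P\in\fP(\bO).
\]
The two suprema agree because $\E(\cdot)$ is $1$-Lipschitz for the supremum norm. Every $X\in C_b(\Omega)$ is the increasing limit on $\Omega$ of the functions $\inf_{\omega\in\Omega}(X(\omega)+n\dist(\cdot,\omega))\in C(\bO)$. By monotonicity,
\begin{equation}\label{eq:alphabar}
\bar\alpha(P)=\sup_{X\in C_b(\Omega)}\big(E_P[X]-\E(X)\big)\qquad\text{for }P\in\fP(\Omega).
\end{equation}

\begin{lemma}\label{lem:upper}
If a nonlinear expectation satisfies {\rm(B)}, then
\[
\E(X)\leq\sup_{P\in\fP(\Omega)}\big(E_P[X]-\bar\alpha(P)\big)\qquad\text{for all }X\in\cL(\F).
\]
\end{lemma}

\begin{proof}
One may assume $0\leq X\leq m$. Let $c<\E(X)$. The set $H:=\{(\omega,r)\in\Omega\times[0,m]:r\leq X(\omega)\}$ is analytic, so there is a continuous surjection $h\colon\N^\N\to H$. For closed $W\subset\N^\N$ define $X_W\in\cL(\F)$ by
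\[
X_W(\omega):=\sup\big(\{0\}\cup\{r:(\omega,r)\in h(W)\}\big).
\]
Since $\Omega$ is Polish, $\bO\setminus\Omega$ is the union of an increasing sequence of compact sets $L_n$. Starting from $W_0:=\N^\N$, choose integers $j_n$ recursively such that
\[
W_n:=\{w\in W_{n-1}:w(n)\leq j_n\}\quad\text{and}\quad f_n:=(1-j_n\dist(\cdot,L_n))^+
\]
(with $f_n:=0$ if $L_n=\emptyset$) satisfy
\begin{equation}\label{eq:induction}
\E(X_{W_n}-f_1-\dots-f_n)>c.
\end{equation}
This is possible by (B), because $X_{W_n}\uparrow X_{W_{n-1}}$ and $f_n\downarrow0$ on $\Omega$ as $j_n\to\infty$.

Let $H_n$ be the closure of $h(W_n)$ in $\bO\times[0,m]$ and set $u_n(x):=\max(\{0\}\cup\{r:(x,r)\in H_n\})$. These functions are upper semicontinuous on $\bO$, decrease in $n$, and dominate $X_{W_n}$ on $\Omega$. Moreover $\inf_nu_n\leq X$ on $\Omega$. To see this, suppose that $r:=\inf_nu_n(\omega)>0$. Then there are $w_n\in W_n$ with $h(w_n)\to(\omega,r)$. Each coordinate of $w_n$ is bounded in $n$, so a subsequence converges in $\N^\N$, and $(\omega,r)\in H$.

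Put $v_n:=u_n-f_1-\dots-f_n$, and let $\Gamma$ be the set of all $g\in C(\bO)$ which dominate some $v_n$. By the theorems of Fenchel--Moreau and Riesz,
\[
\E(g)=\sup_{P\in\fP(\bO)}\big(E_P[g]-\bar\alpha(P)\big)\qquad\text{for }g\in C(\bO).
\]
In view of \eqref{eq:induction}, the compact sets $\{P\in\fP(\bO):E_P[g]-\bar\alpha(P)\geq c\}$, $g\in\Gamma$, are nonempty. As $\Gamma$ is stable under finite minima, they have a common element $P$. Each $v_n$ is a decreasing limit of functions in $\Gamma$, whence
\[
E_P[u_n]-\sum_{k\leq n}P(L_k)-\bar\alpha(P)\geq E_P[v_n]-\bar\alpha(P)\geq c\qquad\text{for all }n.
\]
In particular $\sum_kP(L_k)\leq m-c$. The sets $L_k$ increase, so all of them are null and $P\in\fP(\Omega)$. Letting $n\to\infty$ gives $E_P[X]-\bar\alpha(P)\geq c$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:closed}}]
(i)$\Rightarrow$(iii). Fix $\omega$ and form $\bar\alpha$ for $\E_\omega$. The main point is that
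\begin{equation}\label{eq:lower}
\E_\omega(X)\geq E_P[X]-\bar\alpha(P)\qquad\text{for all }X\in\cL(\F),\ P\in\fP(\Omega).
\end{equation}
Let $\eps\in(0,1)$. By Lusin's theorem there is a bounded upper semicontinuous $U\leq X$ with $E_P[U]\geq E_P[X]-\eps$. Choose $U_n\in C_b(\Omega)$ with $U_n\downarrow U$, compact sets $K_k\subset\Omega$ with $P(K_k)\geq1-\eps2^{-k}$, and a complete compatible metric $d$ on $\Omega$. Define
\[
e_k:=1\wedge k\,d(\cdot,K_k),\qquad X_n:=U_n-e_1-\dots-e_n.
\]
Then $X_n$ decreases, $\inf_nX_n\leq X$, and $E_P[X_n]\geq E_P[X]-2\eps$.

The sequence is coercive. Indeed, if $\inf_nX_n(\omega_n)>-\infty$, there is $M\in\N$ with $\sum_{k\leq n}e_k(\omega_n)\leq M$ for all $n$. Given $j$ and $n\geq j+M$, one of the numbers $e_j(\omega_n),\dots,e_{j+M}(\omega_n)$ is less than $1$. Hence $\omega_n$ lies within distance $1/j$ of the compact set $K_j\cup\dots\cup K_{j+M}$. Thus $(\omega_n)$ is totally bounded and has a convergent subsequence.

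Now (C) and \eqref{eq:alphabar} yield
\[
\E_\omega(X)\geq\inf_n\E_\omega(X_n)\geq\inf_nE_P[X_n]-\bar\alpha(P)\geq E_P[X]-2\eps-\bar\alpha(P),
\]
which proves \eqref{eq:lower} and therefore \eqref{eq:alphaD}. By Lemma \ref{lem:upper}, $\alpha_\G$ is a penalty. By \eqref{eq:alphaD} it is a countable supremum of lower semianalytic functions which are continuous and affine in $P$. This gives (iii).

(iii)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(i). Let $\gamma$ be a penalty as in (ii). Condition (B) follows from monotone convergence. For (C), fix $\omega$, a coercive sequence with $\inf_nX_n\leq X\in\cL(\F)$, and $c<\inf_n\E_\omega(X_n)$. Choose $P_n$ with $E_{P_n}[X_n]-\gamma(\omega,P_n)>c$.

The sequence $(P_n)$ is tight. With $b:=\sup X_1$ one has $E_{P_n}[b-X_n]<b-c$. For $\eps>0$, Markov's inequality therefore provides compact sets
\[
K_n\subset\{X_n\geq b-(b-c)/\eps\}\qquad\text{with }P_n(K_n)>1-\eps.
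\]
A sequence in $\bigcup_nK_n$ either has infinitely many terms in one $K_n$, or has a subsequence $\omega_j\in K_{n_j}$ with $n_j\geq j$. In the second case $X_j(\omega_j)\geq b-(b-c)/\eps$, and coercivity applies. So $\bigcup_nK_n$ is relatively compact, as required.

Pass to a subsequence along which $P_n\to P\in\fP(\Omega)$. For every $k$,
\[
E_P[X_k]-\gamma(\omega,P)\geq\limsup_n\big(E_{P_n}[X_k]-\gamma(\omega,P_n)\big)\geq c.
\]
Letting $k\to\infty$ gives $\E_\omega(X)\geq E_P[X]-\gamma(\omega,P)\geq c$.

Finally, a penalty which is convex and lower semicontinuous in $P$ equals the middle term of \eqref{eq:alphaD}, by the Fenchel--Moreau theorem for the pairing of signed measures with $C_b(\Omega)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:closed.sub}}]
Identify $\cP_\G$ with the function that is $0$ on its graph and $+\infty$ elsewhere, and apply Theorem \ref{thm:closed}. The representing mapping is $\cP^{\max}_\G$.
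\end{proof}

\subsection{Analytic representations}

Denote by $Q_\Omega$ the first marginal of $Q\in\fP(\hat\Omega)$. Let $\tv(P,P')$ be the supremum of $E_P[X]-E_{P'}[X]$ over all Borel, or equivalently all continuous, $X\colon\Omega\to[0,1]$. This function is jointly lower semicontinuous.

\begin{theorem}\label{thm:analytic}
For a conditional nonlinear expectation the following are equivalent.
\begin{itemize}
\item[(i)] There is a lower semianalytic penalty.
\item[(ii)] There is an extension to a conditional nonlinear expectation $\hat\E(\cdot|\hat\G)$ on $\hat\Omega$ which satisfies {\rm(B)} and {\rm(C)}.
\item[(iii)] The conjugate $\alpha_\G$ is a lower semianalytic penalty.
\end{itemize}
If $\E(\cdot|\G)$ is sublinear, the extension can be chosen sublinear. The conjugate $\hat\alpha$ of any extension as in {\rm(ii)} satisfies
\begin{equation}\label{eq:tv}
\alpha_\G^m(\omega,P)=\inf_{Q\in\fP(\hat\Omega)}\big(\hat\alpha(\omega,Q)+m\,\tv(P,Q_\Omega)\big),\qquad m\in\N.
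\end{equation}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $\gamma$ be a lower semianalytic penalty. The set
\[
\{(\phi(\omega),P,a):\omega\in\Omega,\ P\in\fP(\Omega),\ \gamma(\omega,P)\leq a<\infty\}
\]
is nonempty and analytic. It is thus the range of a continuous map $z\mapsto(\eta(z),R(z),a(z))$ on $\N^\N$. For bounded upper semianalytic $X$ on $\hat\Omega$ define
\[
\hat\E_\omega(X):=\sup\big\{E_{R(z)}[X(\cdot,z)]-a(z):\eta(z)=\phi(\omega)\big\}.
\]
Since $\gamma(\cdot,P)$ is constant on atoms, this extends $\E_\omega$. In particular it is the identity on $\cL(\hat\G)$, and by (F1) and (F3) it is a conditional nonlinear expectation. A penalty for it takes the value $a(z)$ at the product measure $R(z)\times\delta_z$ if $\eta(z)=\phi(\omega)$, and the value $+\infty$ at all other measures. The map $z\mapsto R(z)\times\delta_z$ is a homeomorphism onto a closed set, as one sees from the second marginal. So this penalty is lower semicontinuous in the measure, and Theorem \ref{thm:closed} gives (B) and (C).

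If $\E(\cdot|\G)$ is sublinear, then $\eta(z)=\phi(\omega)$ implies $R(z)\in\cP_\G^{\max}(\omega)$. One may then replace $a$ by $0$, which makes the extension sublinear.

(ii)$\Rightarrow$(iii). By Theorem \ref{thm:closed}, $\hat\alpha$ is a lower semianalytic penalty for the extension. Taking first marginals gives a penalty for $\E(\cdot|\G)$, so $\alpha_\G$ is one. Its lower semianalyticity will follow from \eqref{eq:alpham} and \eqref{eq:tv} by (F1) and (F3).

The inequality ``$\leq$'' in \eqref{eq:tv} is immediate from the definitions. For the converse fix $\omega$, $P$, and $m$. For bounded upper semianalytic $F$ on $\hat\Omega$ put
\[
\Phi(F):=\inf_{X}\big(\hat\E_\omega(F+X)-E_P[X]\big),
\]
where $X$ runs through the Borel functions $\Omega\to[0,m]$. Then $\Phi(0)=-\alpha_\G^m(\omega,P)$, and $\Phi-\Phi(0)$ is a nonlinear expectation.

It satisfies (B). Let $F_n\uparrow F$ and $c>\sup_n\Phi(F_n)$, and choose $X_n$ with
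\[
\hat\E_\omega(F_n+X_n)\leq c+E_P[X_n].
\]
This inequality is preserved if $X_n$ is replaced by a convex combination of $X_n,X_{n+1},\dots$. As the sequence is bounded in $L^2(P)$, one may thus assume that it converges $P$-almost surely. Let $X:=\liminf_nX_n$. Then $F_n+\inf_{k\geq n}X_k\uparrow F+X$ everywhere, so $\hat\E_\omega(F+X)\leq c+E_P[X]$ and $\Phi(F)\leq c$.

Let $\eps>0$. Lemma \ref{lem:upper}, applied on $\hat\Omega$ to $\Phi-\Phi(0)$ and the zero function, yields $Q\in\fP(\hat\Omega)$ with
\[
E_Q[F]-\Phi(F)\leq\alpha_\G^m(\omega,P)+\eps\qquad\text{for all }F\in C_b(\hat\Omega).
\]
Take $F=G-X$, where $G\in C_b(\hat\Omega)$ and $X\colon\Omega\to[0,m]$ is continuous. Since $\Phi(F)\leq\hat\E_\omega(G)-E_P[X]$,
\[
\big(E_Q[G]-\hat\E_\omega(G)\big)+\big(E_P[X]-E_{Q_\Omega}[X]\big)\leq\alpha_\G^m(\omega,P)+\eps.
\]
By \eqref{eq:alphaD}, the supremum of the left side over $G$ and $X$ is $\hat\alpha(\omega,Q)+m\,\tv(P,Q_\Omega)$. This proves \eqref{eq:tv}.

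(iii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:analytic.sub}}]
This is the sublinear case of Theorem \ref{thm:analytic}, because the graph of $\cP_\G^{\max}$ is $\{\alpha_\G\leq0\}$.
\end{proof}

\subsection{Measurability of the conjugate}

By (F1), the existence of a lower semianalytic penalty implies (M). In the next theorem neither a penalty nor any continuity property is assumed.

\begin{theorem}\label{thm:general}
Let $\E(\cdot|\G)$ be a conditional nonlinear expectation which satisfies {\rm(M)}. Then $\alpha_\G$ is $\G\otimes\B(\fP(\Omega))$-universally measurable, and
\begin{equation}\label{eq:interchange}
E_P\big[\alpha_\G(\cdot,P_\G(\cdot))\big]=\sup_{X\in\cL(\F)}E_P\big[X-\E(X|\G)\big]\qquad\text{for all }P\in\fP(\Omega).
\end{equation}
\end{theorem}

For $m\in\N$, let $\U_m$ be the compact metrizable space of upper semicontinuous functions $\bO\to[0,m]$ described in (F4). The proof requires a selection from the complement of an analytic set. Monotonicity and a strict inequality make this possible.

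\begin{lemma}\label{lem:selection}
Let $S$ be Polish, $\nu\in\fP(S)$, $q\in\Q$, and let $s\mapsto P_s\in\fP(\Omega)$ be Borel. Let $A\subset S\times\U_m$ be an analytic set whose sections $A_s$ are upward closed. Put
\[
\Pi:=\{s\in S:\text{there is }u\in\U_m\setminus A_s\text{ with }E_{P_s}[u]>q\}.
\]
Then there are a Borel set $B\subset\Pi$ for which $\Pi\setminus B$ is $\nu$-null, and a Borel map $B\ni s\mapsto u_s\in\U_m$ with $u_s\notin A_s$ and $E_{P_s}[u_s]>q$.
\end{lemma}

\begin{proof}
The cases $q\geq m$ and $A=\emptyset$ are trivial and are excluded from now on.

\emph{Step 1: a scheme for $A$.} Let $(h_1,h_2)\colon\N^\N\to A$ be a continuous surjection. For a finite sequence $t$ set
\[
A^t:=\{(s,u):h_1(w)=s\text{ and }h_2(w)\leq u\text{ for some $w$ extending }t\}.
\]
These sets have upward closed sections, $A^\emptyset=A$, and $A^t=\bigcup_nA^{tn}$. Since $h_1$ and $h_2$ are continuous and the order of $\U_m$ is closed,
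\begin{equation}\label{eq:scheme}
\bigcap_k\overline{A^{w|k}}\subset A\qquad\text{for every }w\in\N^\N.
\end{equation}

\emph{Step 2: one-sided neighborhoods.} Let $D_m$ be a countable dense subset of $C(\bO;[0,m])$ which contains the constant $m$. For $i=(g,r)$ in the countable set $I:=D_m\times\Q_{>0}$ put
\[
N_i(s):=\{u\in\U_m:E_{P_s}[(g-u)^+]<r\}.
\]
The relation $u\in N_i(s)$ is Borel. Every $u\in\U_m$ is an $L^1(P_s)$-limit of functions in $D_m$. So for each $\rho>0$ there is $j=(g',r')\in I$ such that
\begin{equation}\label{eq:small}
u\in N_j(s)\qquad\text{and}\qquad r'+E_{P_s}[(u-g')^+]<\rho.
\end{equation}
For such $j$, every $v\in N_j(s)$ satisfies $E_{P_s}[(u-v)^+]<\rho$.

\emph{Step 3: exhaustion.} Fix $i$ and $t$. The Borel subsets of $S$ on which $s\mapsto N_i(s)\setminus A^t_s$ has a Borel selector are stable under countable unions. Let $B_{i,t}$ be one of maximal $\nu$-measure, with selector $\sigma_{i,t}$. The claim is that for $\nu$-almost every $s\notin B_{i,t}$, every $u\in N_i(s)$ has the following two properties:
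\begin{itemize}
\item[(a)] $(s,u)\in\overline{A^t}$;
\item[(b)] there are $j\in I$ and $n\in\N$ with $u\in N_j(s)$ and $s\notin B_{j,tn}$.
\end{itemize}
Both properties are Borel in $(s,u)$. If the claim is false, (F2) gives a Borel set $B'$ of positive measure, disjoint from $B_{i,t}$, and a Borel map $B'\ni s\mapsto u_s\in N_i(s)$ which violates (a) throughout or violates (b) throughout. In the first case $u_s\notin A^t_s$, contrary to the maximality of $B_{i,t}$.

In the second case write $i=(g,r)$ and $\rho(s):=r-E_{P_s}[(g-u_s)^+]>0$. Let $j_n(s)$ be the first index, in a fixed enumeration of $I$, which satisfies \eqref{eq:small} for $u_s$ and $2^{-n}\rho(s)$. As (b) fails, $s\in B_{j_n(s),tn}$ for all $n$. Hence
\[
v_{n,s}:=\sigma_{j_n(s),tn}(s)\qquad\text{and}\qquad v_s:=u_s\wedge\inf_nv_{n,s}
\]
are well defined, and Borel in $s$ by (F4). They satisfy
\[
E_{P_s}[(g-v_s)^+]\leq E_{P_s}[(g-u_s)^+]+\sum_nE_{P_s}[(u_s-v_{n,s})^+]<r,
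\]
that is, $v_s\in N_i(s)$. From $v_s\leq v_{n,s}\notin A^{tn}_s$ one gets $v_s\notin A_s^{tn}$ for every $n$, and so $v_s\notin A^t_s$. This again contradicts maximality, and the claim is proved.

\emph{Step 4: conclusion.} Let $i:=(m,m-q)$, so that $N_i(s)=\{u:E_{P_s}[u]>q\}$. Take $B:=B_{i,\emptyset}$ with its selector. Suppose that $s\notin B$ lies in none of the countably many null sets of Step 3, and let $u\in N_i(s)$. Repeated use of (b) produces $w\in\N^\N$ and indices $i_0=i,i_1,i_2,\dots$ with $u\in N_{i_k}(s)$ and $s\notin B_{i_k,w|k}$ for all $k$. By (a) and \eqref{eq:scheme}, $(s,u)\in A$. As $u\in N_i(s)$ was arbitrary, $s\notin\Pi$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general}}]
Let $S:=\Omega\times\fP(\Omega)$, $\nu\in\fP(S)$, and $m\in\N$. For $c,q\in\Q$ put
\[
\Pi_{c,q}:=\{(\omega,P):\E_\omega(u)\leq c\text{ and }E_P[u]>q\text{ for some }u\in\U_m\}.
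\]
By Lusin's theorem the supremum in \eqref{eq:alpham} may be taken over $\U_m$. Consequently
\[
\alpha_\G^m(s)=\sup\{q-c:c,q\in\Q,\ s\in\Pi_{c,q}\}.
\]
Condition (M), with $Z=\U_m$ and the evaluation map, shows that $\{(\omega,P,u):\E_\omega(u)>c\}$ is analytic. Its sections are upward closed, so Lemma \ref{lem:selection} applies to each $\Pi_{c,q}$. Therefore $\alpha^m_\G$ is Borel outside a Borel $\nu$-null set. As $\nu$ and $m$ are arbitrary, the first assertion follows from \eqref{eq:alpham} and (F3).

Let $\eps>0$. At each $s$ use the selector belonging to the first pair $(c,q)$ with $s\in\Pi_{c,q}$ and $q-c>\alpha^m_\G(s)-\eps$. After a modification on a null set this gives a Borel map $S\ni s\mapsto u_s\in\U_m$ with
\begin{equation}\label{eq:optimal}
E_{P'}[u_s]-\E_\omega(u_s)\geq\alpha_\G^m(\omega,P')-\eps\qquad\text{for $\nu$-almost all }s=(\omega,P').
\end{equation}

Now fix $P$. The inequality ``$\geq$'' in \eqref{eq:interchange} follows by integrating $\alpha_\G(\omega,P_\G(\omega))\geq E_{P_\G(\omega)}[X]-\E_\omega(X)$. For the converse take $\kappa$ as in (F3), put $s(\omega):=(\kappa(\omega),P_\G(\omega))$, and let $\nu$ be the law of $s(\cdot)$ under $P$. The function $X(\omega):=u_{s(\omega)}(\omega)$ is bounded and Borel. Since $s(\cdot)$ is $\G$-measurable, $X$ agrees with $u_{s(\omega)}$ on $[\omega]_\G$. This implies $\E_\omega(X)=\E_\omega(u_{s(\omega)})$. Moreover, for $P$-almost all $\omega$ one has $\E_{\kappa(\omega)}=\E_\omega$ and $P_\G(\omega)([\omega]_\G)=1$. Thus \eqref{eq:optimal} yields
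\[
E_P[X-\E(X|\G)]\geq E_P[\alpha_\G^m(\cdot,P_\G(\cdot))]-\eps.
\]
Let $\eps\to0$ and $m\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:general.sub}}]
The first part is the sublinear case of Theorem \ref{thm:general}. The second part is Example \ref{ex:trees}.
\end{proof}

\subsection{The tower property}

Theorem \ref{thm:general} does not assert that nearly optimal probabilities in \eqref{eq:rep} can be selected measurably. For this reason a lower semianalytic penalty is assumed below. The result removes condition (A) and the $\G$-measurability hypothesis from \cite[Theorem 2.11]{bartl}.

\begin{theorem}\label{thm:tower}
Let $\E(\cdot)$ be a nonlinear expectation which has a penalty, and let $\alpha$ be its conjugate. Let $\E(\cdot|\G)$ have a lower semianalytic penalty. Set
\[
\beta(P):=\sup_{Y\in\cL(\G)}\big(E_P[Y]-\E(Y)\big),\qquad\theta(P):=\beta(P)+E_P[\alpha_\G(\cdot,P_\G(\cdot))].
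\]
Then $\theta$ is the smallest penalty of $\E':=\E(\E(\cdot|\G))$. Consequently $\E(\cdot)\leq\E'(\cdot)$ if and only if $\alpha\geq\theta$, and $\E(\cdot)\geq\E'(\cdot)$ if and only if $\alpha\leq\theta$.
\end{theorem}

\begin{proof}
Let $\alpha'$ be the conjugate of $\E'$. By \eqref{eq:interchange},
\[
E_P[X]-\E'(X)=E_P[X-\E(X|\G)]+\big(E_P[\E(X|\G)]-\E(\E(X|\G))\big)\leq\theta(P),
\]
so $\alpha'\leq\theta$. Conversely, let $X\in\cL(\F)$ and $Y\in\cL(\G)$. Choose a bounded $\G$-measurable $V\geq\E(X|\G)$ with equality $P$-almost surely. By \eqref{eq:cash}, $\E(X-V+Y|\G)\leq Y$, and hence
\[
\alpha'(P)\geq E_P[X-V+Y]-\E(Y)=E_P[X-\E(X|\G)]+E_P[Y]-\E(Y).
\]
Taking suprema over $X$ and $Y$ and using \eqref{eq:interchange} gives $\alpha'=\theta$.

It remains to see that $\theta$ is a penalty, which is done as in \cite[Lemma 2.9]{bartl}. Fix $X\in\cL(\F)$, $Q\in\fP(\Omega)$, and $\eps>0$. By Theorem \ref{thm:analytic}, $\alpha_\G$ is lower semianalytic. Replace $\E(X|\G)$ by a Borel version under $Q$, apply (F2), and compose the selector with the map $\kappa$ of (F3). This yields a $\G$-measurable kernel $R$ with
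\begin{equation}\label{eq:kernel}
E_{R(\omega)}[X]-\alpha_\G(\omega,R(\omega))\geq\E_\omega(X)-\eps\qquad\text{for $Q$-almost all }\omega.
\end{equation}
In particular $R(\omega)([\omega]_\G)=1$ almost surely. So $P:=Q\otimes R$ agrees with $Q$ on $\G$, and $P_\G=R$ almost surely. Since $\beta(P)=\beta(Q)\leq\alpha(Q)$,
\[
E_P[X]-\theta(P)\geq E_Q[\E(X|\G)]-\alpha(Q)-\eps.
\]
The supremum of the right side over $Q$ is $\E'(X)-\eps$. Finally, two functionals which are represented by their conjugates are ordered exactly when the conjugates are ordered in the opposite way.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:tower.sub}}]
By \eqref{eq:kernel}, $\E'$ is the upper expectation of $\cP^{\max}\otimes\cP_\G^{\max}$. Equality of this set with $\cP^{\max}$ therefore implies $\E'(\cdot)=\E(\cdot)$. Conversely, if $\E'(\cdot)=\E(\cdot)$, then this set is contained in $\cP^{\max}$. For $P\in\cP^{\max}$, Theorem \ref{thm:tower} gives $\theta(P)=\alpha(P)=0$. Thus $P_\G(\cdot)\in\cP_\G^{\max}(\cdot)$ almost surely, and $P=P\otimes P_\G\in\cP^{\max}\otimes\cP_\G^{\max}$.
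\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Models without compactness}

\begin{example}
Let $\Omega=\R^2$, with $\G$ generated by the first coordinate. For a Borel kernel $K\colon\R\to\fP(\R)$ and $\eps\in(0,1]$, consider
\[
\cP_\G(\omega):=\{\delta_{\omega_1}\times\mu:\tv(\mu,K(\omega_1))\leq\eps\}.
\]
The graph is Borel and the values are closed and convex, so (B) and (C) hold. Condition (A) fails, because mass $\eps$ can be placed arbitrarily far away.

If instead $\mu$ runs through all laws with mean $\omega_1$, the graph is still Borel and Theorem \ref{thm:analytic.sub} applies. These laws are dense in $\fP(\R)$, so the values are not closed.
\end{example}

\subsection{Sequential conditions do not suffice}

\begin{example}\label{ex:category}
On $\Omega=[0,1]$ consider the familiar sublinear expectation
\[
\E(X):=\inf\{c\in\R:\{X>c\}\text{ is meager}\}.
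\]
It has no penalty. Yet on every countable subset of $\cL(\F)$ it agrees with the upper expectation of a Borel set of probabilities. It therefore satisfies every condition on sequences $(X_n,\E(X_n))_{n\in\N}$ which is necessary for an analytic representation.
\end{example}

\begin{proof}
Every $P$ is carried by a meager Borel set $N$, and testing with $k1_N$ gives $\alpha(P)=+\infty$. Upper semianalytic functions have the Baire property. Given countably many of them, there is thus a dense $G_\delta$-set $G$ to which all have continuous restrictions \cite[Theorem 8.38]{kechris}. For these functions $\E(X)=\sup_{\omega\in G}E_{\delta_\omega}[X]$.
\end{proof}

\subsection{A representation which cannot be made analytic}

A tree is a set of finite sequences in $\N$ which is closed under initial segments. The trees form a compact metrizable space $\mathrm{Tr}$. The set $\mathrm{WF}$ of trees without an infinite branch is not analytic \cite[Section 27.A]{kechris}. Every $T\notin\mathrm{WF}$ has a lexicographically least infinite branch $\ell_T$.

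Let $\lambda$ be the product measure on $\Lambda:=\{0,1\}^{\N\times\N}$ under which the events $G_{n,k}:=\{y:y_{n,k}=1\}$ have probability $3^{-n}$. Put
\[
O_T:=\Lambda\quad\text{for }T\in\mathrm{WF},\qquad O_T:=\bigcup_nG_{n,\ell_T(n)}\quad\text{for }T\notin\mathrm{WF}.
\]
The coding of sequences by unions of independent events is a device from the set theory of null sets; compare \cite{bartoszynski}.

\begin{example}\label{ex:trees}
Let $\Omega:=\mathrm{Tr}\times\Lambda$, with $\G$ generated by the first coordinate. For $\omega=(T,y)$, let $\E_\omega(X)$ be the $\lambda$-essential supremum of $X(T,\cdot)$ over $O_T$. This is a conditional sublinear expectation which satisfies (M). It is represented by the $\sigma$-compact convex sets
\[
\cP_\G(\omega):=\bigcup_{k\in\N}\{\delta_T\times\mu:\mu\in\fP(\Lambda),\ \mu\leq k\lambda(\cdot\cap O_T)\},
\]
but it has no lower semianalytic penalty.
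\end{example}

\begin{proof}
The algebraic properties and the representation are clear, and each set in the union is weakly compact. To obtain (M) and $\E(X|\G)\in\cL(\G)$, it suffices to show that
\begin{equation}\label{eq:positive}
\{(z,T):\lambda(A_{z,T}\cap O_T)>0\}
\end{equation}
is analytic whenever $Z$ is Polish and $A\subset Z\times\mathrm{Tr}\times\Lambda$ is analytic; one then takes $A=\{X>c\}$.

Given $(z,T)$, let $T'$ be the tree of all $t\in T$ such that
\begin{itemize}
\item[(a)] $\lambda(A_{z,T}\cap G_{n,t(n)})=0$ for all $n\leq|t|$,
\item[(b)] no infinite branch of $T$ has an initial segment of length $|t|$ which is lexicographically smaller than $t$.
\end{itemize}
For fixed $t$, the condition $t\notin T'$ is analytic in $(z,T)$ by (F1).

Suppose that $\lambda(A_{z,T})>0$. For fixed $n$, any infinite family of the independent events $G_{n,k}$ covers almost all of $\Lambda$. By (a), $T'$ is therefore finitely branching. By (b), its only possible infinite branch is $\ell_T$, and by (a) such a branch exists exactly when $\lambda(A_{z,T}\cap O_T)=0$. K\"onig's lemma now shows that the set \eqref{eq:positive} equals
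\[
\{(z,T):\lambda(A_{z,T})>0\}\cap\bigcup_{n\in\N}\ \bigcap_{t\in\N^n}\{(z,T):t\notin T'\},
\]
which is analytic.

For $T\in\mathrm{WF}$ one has $\alpha_\G((T,y),\delta_T\times\lambda)=0$. For $T\notin\mathrm{WF}$ one has $\lambda(O_T)\leq\sum_n3^{-n}=1/2$, and testing with multiples of the indicator of $\mathrm{Tr}\times(\Lambda\setminus O_T)$ gives the value $+\infty$. So $\mathrm{WF}$ is a continuous preimage of $\{\alpha_\G\leq0\}$, and $\alpha_\G$ is not lower semianalytic. By Theorem \ref{thm:analytic}, no penalty is.
\end{proof}

\begin{remark}
The same phenomenon occurs for trivial $\G$. The functional $\E(X):=\sup_\omega\E_\omega(X)$ is an upper expectation, satisfies (M), and dominates $\delta_T\times\lambda$ exactly when $T\in\mathrm{WF}$.

Also, (M) cannot be omitted from Theorem \ref{thm:general}. If $\E(X)=\sup_{\omega\in A}X(\omega)$ for a set $A\subset[0,1]$ which is not universally measurable, then $\{\omega:\alpha(\delta_\omega)=0\}=A$.
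\end{remark}

\appendix

\section{Analytic sets}\label{sec:app}

A set is $\mathcal H$-analytic if it results from the Suslin operation applied to sets in the $\sigma$-field $\mathcal H$. Such a set lies in the completion of $\mathcal H$ under every probability. A function $f$ is upper semianalytic if all sets $\{f>c\}$, or equivalently all sets $\{f\geq c\}$, are analytic. It is lower semianalytic if $-f$ is upper semianalytic. Below, $S$ and $Z$ are Polish. General references are \cite[Chapter 7]{bs} and \cite{kechris}.

\smallskip
(F1) Nonempty analytic subsets of Polish spaces are continuous images of $\N^\N$. Analytic sets are stable under countable unions and intersections, and under Borel images and preimages. Upper semianalytic functions are stable under sums, countable suprema and infima, and suprema over one variable. If $X$ is bounded and upper semianalytic on $Z\times\Omega$, then $(z,P)\mapsto E_P[X(z,\cdot)]$ is upper semianalytic \cite[Lemma 7.30, Propositions 7.47 and 7.48]{bs}.

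\smallskip
(F2) Let $A\subset S\times Z$ be analytic, with projection $\Pi\subset S$, and let $\nu\in\fP(S)$. Then $s\mapsto A_s$ has a Borel selector on a Borel set $B\subset\Pi$ with $\nu(\Pi\setminus B)=0$. This follows from the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris}.

\smallskip
(F3) Let $\G=\sigma(\phi)$. For every probability on $\G$ there is a $\G$-measurable $\kappa\colon\Omega\to\Omega$ with $\kappa(\omega)\in[\omega]_\G$ almost surely: apply (F2) to $\{(\phi(\omega),\omega):\omega\in\Omega\}$ and the law of $\phi$, and compose the selector with $\phi$.

Suppose that the sections $A_\omega$ of $A\subset\Omega\times Z$ are constant on the atoms of $\G$. If $A$ is analytic, it is $\G\otimes\B(Z)$-analytic, being the preimage of its image under $\phi\times\mathrm{id}$. If $A$ is universally measurable, it is $\G\otimes\B(Z)$-universally measurable, since it agrees almost surely with its preimage under $\kappa\times\mathrm{id}$. Finally, a Borel subset of $\Omega$ which is a union of atoms belongs to $\G$ (Blackwell's theorem, a consequence of the separation theorem for analytic sets).

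\smallskip
(F4) Identify $u\in\U_m$ with its hypograph $\{(x,r)\in\bO\times[0,m]:r\leq u(x)\}$. The hypographs form a closed family in the Hausdorff metric, so $\U_m$ is compact and metrizable. The relation $u\leq v$ is closed, and $(u,x)\mapsto u(x)$ is upper semicontinuous. The map $(u_n)\mapsto\inf_nu_n$ from $\U_m^\N$ to $\U_m$ is Borel. Indeed, it is an open condition that the intersection of the hypographs misses a given compact set, and the families of hypographs missing a given compact set generate the Borel $\sigma$-field of $\U_m$.

\end{document}
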